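\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathfrak C}
\newcommand{\cD}{\mathfrak D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\Gal}{\mathsf{Gal}}
\newcommand{\Tame}{\mathsf{Tame}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\fKer}{\mathsf{fKer}}
\newcommand{\sL}{\mathsf L}
\newcommand{\fREM}{\mathsf{fREM}(\mathsf{Bim})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\vb}{vec}
\DeclareMathOperator{\proj}{proj}
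\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{The localised bicategory of corings is a bicategory of derived kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module-morphism of corings is an {\em admissible change of cover} if its push-out functor is an equivalence. We compute the bicategory obtained by inverting the admissible changes of cover between flat Galois corings over a field. Its objects include all noetherian non-commutative spaces. Its 1-cells turn out to be {\em derived kernels}, that is, complexes of bimodules which induce right t-exact functors between derived categories of comodules and satisfy a finiteness condition. The proof rests on the construction of a {\em versal cover} of an exact category, which also gives a Tannaka theorem for corings. We further prove that two faithfully flat corings over arbitrary rings have equivalent categories of comodules if and only if they have a common faithfully flat base ring extension. It follows that a space in the sense of Kontsevich and Rosenberg is determined by its category of sheaves and its structure sheaf, and that the functor from schemes to such spaces is not full.
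\end{abstract}
\maketitle
{\small \tableofcontents}

\section{Introduction}

\subsection{Motivation and overview}
In the approach of Kontsevich and Rosenberg \cite{KR}, a coring is an affine cover of a non-commutative space, and its comodules are the quasi-coherent sheaves. Brzezi\'nski, El Kaoutit and G\'omez-Torrecillas \cite{BEG} assembled corings into a bicategory $\fREM$. Its 1-cells, the {\em module-morphisms}, induce {\em push-out} functors between categories of comodules. They also gave a criterion for a push-out functor to be an equivalence, that is, for a change of cover to be {\em admissible} \cite[Theorem~5.2]{BEG} (see also \cite{GV}). To pass from covers to spaces one has to invert the class $W$ of admissible changes of cover. The purpose of this paper is to find out what the result is.

There is an obvious guess. A map of non-commutative spaces is usually taken to be an adjoint pair of functors between Grothendieck categories \cite{Smi}. Moreover, by the theorems of Moerdijk \cite{Moe} and Pronk \cite{Pro}, inverting weak equivalences of groupoids produces geometric morphisms of toposes. One therefore expects a 2-category of comodule categories and functors.

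The guess is wrong. Let $k$ be a field and $B=k[t]/(t^2)$. The category of $B$-modules has two evident covers: the trivial $B$-coring $B$ and the $k$-coalgebra $B^*$. There are module-morphisms
\begin{equation}\label{eq.zigzag}
k\xrightarrow{\ f\ } B^*\xleftarrow{\ w\ } B\xrightarrow{\ g\ } k ,
\end{equation}
where $f$ equips a vector space with the zero action of $t$, $w\in W$ induces the identity functor, and $g=-\ot_Bk$. The composite functor $gw^{-1}f$ is the identity. We shall see, however, that in the localised bicategory this composite is the complex $k\lot_Bk\simeq\bigoplus_{n\geq 0}k[n]$.

Our main result, Theorem~\ref{thm.main}, says that this is the general picture. Let $\Gal$ be the full sub-bicategory of $\fREM$ on the left flat corings whose comodules are generated by those that are finitely generated and projective over the base ring. These are Galois (infinite comatrix) corings in the sense of \cite{EG}. Over a field,
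$$
\Gal[W^{-1}]\ \simeq\ \fKer ,
$$
where $\fKer$ is the bicategory of derived kernels of finite type. For instance, the hom-category between two algebras $B$ and $A$ is the full subcategory of the {\em derived} category of $(B,A)$-bimodules on the complexes which, over $A$, have a resolution by finitely generated projective modules in non-positive degrees. Neither complexes nor any additivity enter the definition of the left hand side. The class of objects is large: every locally noetherian, and indeed every locally coherent, Grothendieck category over $k$ occurs (Example~\ref{ex.coherent}). We make no claim about the localisation of the larger bicategory of all corings.

In Section~\ref{sec.covers} we give two ways of constructing covers. The first yields a Morita theorem over any commutative ground ring: faithfully flat corings have equivalent comodule categories exactly when they have a common faithfully flat base ring extension. This is a converse to \cite[Corollary~5.3]{BEG}. Its analogue for commutative Hopf algebroids was conjectured by Hovey and Strickland \cite{HS} and proved by El Kaoutit and Kowalzig \cite{EK}.

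In Section~\ref{sec.versal} we construct versal covers. We deduce that every exact functor between categories of vector bundles becomes a push-out after a change of cover, a non-commutative counterpart of Lurie's Tannaka theorem \cite{Lur}. The main theorem is proved in Section~\ref{sec.main}. The bicategory $\fKer$ belongs to the derived Morita theory of Keller \cite{Kel} and To\"en \cite{Toe}. The closest statement known to us is Renaudin's computation of the localisation of combinatorial model categories at Quillen equivalences \cite{Ren}, where, however, a homotopy theory is part of the input. Section~\ref{sec.KR} contains the applications to the spaces of \cite{KR}.

\subsection{Notation and preliminaries}
In Section~\ref{sec.covers}, $k$ is a commutative ring. From Section~\ref{sec.versal} on it is a field. Algebras are unital $k$-algebras. Abelian and exact categories, and functors between them, are $k$-linear. A functor is {\em cocontinuous} if it preserves colimits, and an object $P$ is {\em small projective} if $\Hom(P,-)$ is cocontinuous. Complexes are cochain complexes, and double complexes are totalised with direct sums.

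We write $\cM_A$ for the category of right $A$-modules and $\proj A$ for the finitely generated projective ones. For an $A$-coring $\cC$, the category of right comodules is $\cM^\cC$ and the forgetful functor is $U_\cC$; see \cite{BW}.

Let $\cD$ be a $B$-coring and $\Sigma$ a $(B,A)$-bimodule with $\Sigma_A\in\proj A$. The {\em base ring extension} of $\cD$ is the $A$-coring $\Sigma[\cD]=\Sigma^*\ot_B\cD\ot_B\Sigma$. A {\em module-morphism} from $\cD$ to $\cC$ consists of such a $\Sigma$ and a coring map $\Sigma[\cD]\to\cC$. It induces the functor $-\ot_B\Sigma:\cM^\cD\to\cM^\cC$, and we call any functor isomorphic to one of these a {\em push-out}. By \cite[Lemma~4.3, Propositions~4.5 and~4.11]{BEG}, module-morphisms are the 1-cells of $\fREM$, and its 2-cells are the natural transformations between push-outs. We therefore identify $\fREM$ with the 2-category of corings, push-outs and natural transformations. Our 1-cells point in the direction of the push-out, which is opposite to the convention of \cite{BEG}.

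Let $W$ be a class of 1-cells in a bicategory $\mathsf B$. For a bicategory $\mathsf K$, let $\Hom_W(\mathsf B,\mathsf K)$ consist of the pseudofunctors which send $W$ to equivalences, with all pseudonatural transformations and modifications. The {\em localisation} $\mathsf B\to\mathsf B[W^{-1}]$ is characterised by inducing biequivalences $\Hom(\mathsf B[W^{-1}],\mathsf K)\to\Hom_W(\mathsf B,\mathsf K)$ for all $\mathsf K$. It exists in a larger universe: one strictifies $\mathsf B$ and freely adjoins an adjoint inverse to each $w\in W$. Its 1-cells are composites of 1-cells of $\mathsf B$ and of these inverses. We need one case of Pronk's theory of fractions.

\begin{lemma}\label{lem.pronk}
Let $\mathsf B$ be a sub-2-category of $\mathsf S$ which has the same objects and whose hom-categories are full and closed under isomorphisms. Let $W_0$ be the class of 1-cells of $\mathsf B$ which are equivalences in $\mathsf S$. Suppose that for every 1-cell $F$ of $\mathsf S$ there is $w\in W_0$ such that $Fw$ lies in $\mathsf B$. Then $\mathsf S\simeq\mathsf B[W_0^{-1}]$.
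\end{lemma}
\begin{proof}
The class $W_0$ contains the equivalences and is closed under composition and isomorphism. The hypothesis, applied to $w^{-1}f$, is the Ore condition. For $w\in W_0$, any 2-cell $wf\Rightarrow wg$ equals $w\beta$ for a unique $\beta$. Hence $W_0$ admits a right calculus of fractions. The inclusion is surjective on objects, fully faithful on 2-cells, and full on 1-cells up to $W_0$, so \cite[Theorem~21 and Proposition~24]{Pro} apply.
\end{proof}

\section{Covers and their refinements}\label{sec.covers}

\subsection{Corings as covers}

\begin{definition}
A {\em cover} is an exact faithful functor $U:\cG\to\cX$ between Grothendieck categories which has a cocontinuous right adjoint $R$. It is {\em affine} if $\cX=\cM_A$ for an algebra $A$.
\end{definition}

The right adjoint of a cover is exact, and the unit is a monomorphism. Covers compose, and they preserve small projective objects. The following dictionary is well known.

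\begin{lemma}\label{lem.dict}
\begin{enumerate}
\item If $\cC$ is left flat, then $U_\cC$ is an affine cover. Conversely, an affine cover $U:\cG\to\cM_A$ determines a left flat $A$-coring $\cC$ with $UR\simeq-\ot_A\cC$, and an equivalence $\cG\simeq\cM^\cC$ which identifies $U$ with $U_\cC$. The coring is left faithfully flat if and only if $R$ is faithful.
\item A functor $F:\cM^\cD\to\cM^\cC$ is a push-out if and only if $U_\cC F\simeq U_\cD(-)\ot_B\Sigma$ for a bimodule $\Sigma$ with $\Sigma_A\in\proj A$.
\item If $\cD$ is left flat, ${}_B\Sigma$ is faithfully flat and $\Sigma_A\in\proj A$, then $U_\cD(-)\ot_B\Sigma$ is an affine cover with coring $\Sigma[\cD]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) combines the theorems of Beck and Eilenberg--Watts. Part (2) holds because liftings of $-\ot_B\Sigma$ to comodules correspond to morphisms of comonads \cite{Str}, and these are the 1-cells of $\fREM$. In (3) the associated comonad is $-\ot_A\Sigma^*\ot_B\cD\ot_B\Sigma$.
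\end{proof}

\subsection{Two constructions of covers}
The first construction is a categorical form of Cohn's description of free products of rings \cite{Coh}. The second is the usual construction of free algebras for a pointed endofunctor (cf.\ \cite{Kly}). What matters here is their exactness. We use repeatedly that the cokernel of a monomorphism of exact functors is exact.

\begin{lemma}\label{lem.amalgam}
Let $U_i:\cG\to\cX_i$, $i=1,2$, be covers with right adjoints $R_i$. Let $\cY$ be the category of triples $(X_1,X_2,\theta)$, where $X_i\in\cX_i$ and $\theta:R_1X_1\to R_2X_2$ is an isomorphism. Then $\cY$ is a Grothendieck category, the projections $q_i:\cY\to\cX_i$ have left adjoints $L_i$ which are covers, and $L_1U_1\simeq L_2U_2$. If $R_1$ is faithful, then so is $q_2$, and symmetrically.
\end{lemma}
\begin{proof}
Kernels and colimits in $\cY$ are computed componentwise. Write $U_n,R_n,\cX_n$ for the data with index $1$ if $n$ is odd and with index $2$ if $n$ is even. Given $N\in\cX_1$, we define $N_n\in\cX_n$, $M_n=R_nN_n$ and $j_n:M_{n-1}\to M_n$, starting from $N_0=0$ and $N_1=N$. Let $N_{n+1}$ be the pushout of
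$$
N_{n-1}\xleftarrow{\ \text{counit}\ }U_{n+1}M_{n-1}\xrightarrow{\ U_{n+1}j_n\ }U_{n+1}M_n ,
$$
and let $j_{n+1}$ be adjoint to $U_{n+1}M_n\to N_{n+1}$. Then $j_{n+1}j_n$ is the image of $N_{n-1}\to N_{n+1}$ under $R_{n+1}$.

Suppose that $j_n$ is a monomorphism with cokernel $Z_n$. Then
$$
0\to N_{n-1}\to N_{n+1}\to U_{n+1}Z_n\to 0
$$
is exact. The map $j_{n+1}$ is the identity on the subobject $M_{n-1}$ and induces the unit $Z_n\to R_{n+1}U_{n+1}Z_n$ on the quotients. So $j_{n+1}$ is a monomorphism, and $Z_{n+1}$ is the cokernel of this unit. By induction all $Z_n$ and $N_n$ are exact functors of $N$.

Put $L_1N=(\varinjlim N_{2n+1},\varinjlim N_{2n},\theta)$, with $\theta$ induced by the $j_n$. A morphism from $L_1N$ to a triple $(X_1,X_2,\theta')$ is a family of maps $f_n:N_n\to X_n$ compatible with the transition maps and with the $j_n$. By the property of the pushout, compatible $f_{n-1}$ and $f_n$ determine a unique $f_{n+1}$. Thus such families correspond to arbitrary maps $f_1$, and $L_1$ is left adjoint to $q_1$. It is exact, and it is faithful because $N\to q_1L_1N$ is a monomorphism. The same applies to $L_2$.

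The images under $L_1$ and $L_2$ of generators generate $\cY$. The functors $L_iU_i$ are left adjoint to $R_1q_1\simeq R_2q_2$. Finally, if $R_1$ is faithful, the exact functor $q_2$ annihilates no non-zero object.
\end{proof}

\begin{lemma}\label{lem.free}
Let $T$ be an exact cocontinuous endofunctor of a Grothendieck category $\cG$, and $\eta:\mathrm{id}\to T$ a natural monomorphism. Let $\cX$ be the category of pairs $(M,\mu)$, where $\mu:TM\to M$ and $\mu\eta_M=\mathrm{id}$. Then the forgetful functor $R:\cX\to\cG$ has a left adjoint, and this left adjoint is a cover.
\end{lemma}
\begin{proof}
Kernels and colimits in $\cX$ are computed in $\cG$. Given $M\in\cG$, put $M_{-1}=0$ and $M_0=M$. Suppose that we have a monomorphism $j_n:M_{n-1}\to M_n$ with cokernel $Z_n$, and a map $\mu_n:TM_{n-1}\to M_n$ with $\mu_n\eta=j_n$. Let $Y_n$ be the pushout of $TM_{n-1}\leftarrow M_{n-1}\to M_n$. The map $(Tj_n,\eta):Y_n\to TM_n$ is the identity on $TM_{n-1}$ and induces $\eta_{Z_n}$ on the quotients. Hence it is a monomorphism with cokernel $\coker\eta_{Z_n}$. Push it out along $(\mu_n,\mathrm{id}):Y_n\to M_n$. This gives $M_{n+1}$, $j_{n+1}$ and $\mu_{n+1}$, with $Z_{n+1}=\coker\eta_{Z_n}$.

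All $M_n$ are exact functors of $M$. Put $UM=(\varinjlim M_n,\varinjlim\mu_n)$. By the property of the pushouts, a map from $M$ to an object of $\cX$ extends, one step at a time, to a unique morphism defined on $UM$. Thus $U$ is left adjoint to $R$. It is exact, its unit is a monomorphism, and it sends a generator to a generator.
\end{proof}

\subsection{A Morita theorem}

\begin{theorem}\label{thm.morita}
Let $\cC_i$ be left faithfully flat $A_i$-corings, $i=1,2$. The following statements are equivalent:
\begin{enumerate}
\item[(a)] the $k$-linear categories $\cM^{\cC_1}$ and $\cM^{\cC_2}$ are equivalent;
\item[(b)] there are left faithfully flat algebra maps $A_1\to A\leftarrow A_2$ and an isomorphism of $A$-corings
$$A\ot_{A_1}\cC_1\ot_{A_1}A\ \simeq\ A\ot_{A_2}\cC_2\ot_{A_2}A .$$
\end{enumerate}
Every equivalence is isomorphic to one induced by data as in {\rm (b)}. If the equivalence matches the comodules $A_i$ defined by grouplike elements $g_i\in\cC_i$, then the isomorphism can be chosen to match the elements $1\ot g_i\ot 1$.
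\end{theorem}
\begin{proof}
(b) $\Rightarrow$ (a) is \cite[Corollary~5.3]{BEG}, or Lemma~\ref{lem.dict}(3).

(a) $\Rightarrow$ (b) An equivalence allows us to regard the forgetful functors as covers $U_1,U_2$ of one category, both with faithful right adjoints. In Lemma~\ref{lem.amalgam} both $q_i$ are then faithful, so both $P_i=L_i(A_i)$ are small projective generators of $\cY$. Identify $\cY$ with $\cM_A$, where $A=\End(P_1)$. Then $L_i=-\ot_{A_i}P_i$, the $P_i$ are left faithfully flat, and
\begin{equation}\label{eq.same}
U_1(-)\ot_{A_1}P_1\simeq U_2(-)\ot_{A_2}P_2 .
\end{equation}
If $P_2\simeq A$ as a right module, the left actions on $P_1$ and $P_2$ are given by algebra maps $A_i\to A$. Lemma~\ref{lem.dict} then turns \eqref{eq.same} into an isomorphism of corings which induces the given equivalence.

In general, let $Z=\End_{\mathbb Z}(\mathbb Z^{(\mathbb N)})$. This ring is faithfully flat over $\mathbb Z$, and $Z\simeq Z^2$ as a right $Z$-module. Replace $A$ and $P_i$ by $A\ot_{\mathbb Z}Z$ and $P_i\ot_{\mathbb Z}Z$. Now $P_i\simeq P_i^2$, so each of the two progenerators is a direct summand of the other. If $P_1\simeq P_2\oplus X$, then $P_1\simeq P_2\oplus P_2\oplus X\simeq P_2\oplus P_1$. By symmetry $P_2\simeq P_1=A$.

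In the presence of grouplike elements no replacement is needed. There is an object $O$ with $U_iO=A_i$, and we identify $P_2$ with $P_1=A$ by the component of \eqref{eq.same} at $O$. The isomorphism of corings then matches the two coactions on $A$, hence the grouplike elements.
\end{proof}

\section{Galois corings and exact categories}\label{sec.versal}

From now on $k$ is a field. Exact categories are assumed to be essentially small and idempotent complete. Their admissible exact sequences and admissible epimorphisms are called {\em conflations} and {\em deflations}.

\subsection{Sheaves on an exact category}
Let $\Mod\cE$ be the category of contravariant functors from an exact category $\cE$ to $\cM_k$, and let $\Lex\cE$ be the subcategory of left exact ones. We recall the Gabriel--Quillen embedding \cite[A.7]{TT}.

The category $\Lex\cE$ is a Grothendieck category, and the inclusion $y:\Lex\cE\to\Mod\cE$ has an exact left adjoint $a$. One has $aM=0$ if and only if every element of every $M(P)$ is annihilated by a deflation onto $P$; such modules are called {\em torsion}. The Yoneda functor $\cE\to\Lex\cE$ preserves and reflects exactness. It identifies $\cE$ with a generating subcategory of finitely generated objects, closed under extensions and kernels of epimorphisms. Thus $yM=\Hom(-,M)|_\cE$.

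An exact functor $F$ from $\cE$ to a Grothendieck category extends to a cocontinuous functor $\widehat F$ on $\Lex\cE$, with right adjoint $F_*N=\Hom(F-,N)$. Restriction to $\cE$ is fully faithful on cocontinuous functors.

\begin{lemma}\label{lem.recog}
Let $\cE$ be a full generating subcategory of a Grothendieck category $\cG$ which consists of finitely generated objects and is closed under extensions, direct summands and kernels of epimorphisms. Then $\cG\simeq\Lex\cE$.
\end{lemma}
\begin{proof}
By the Gabriel--Popescu theorem for a family of generators \cite{Low}, $\cG$ is the quotient of $\Mod\cE$ by the modules each of whose elements is annihilated by a jointly epimorphic family of maps in $\cE$. Such a family has a finite jointly epimorphic subfamily, whose sum is a deflation. So these are the torsion modules.
\end{proof}

Call a full subcategory $\cE_0\subset\cE$ {\em resolving} if it is closed under extensions, direct summands and kernels of deflations, and every object of $\cE$ receives a deflation from an object of $\cE_0$. Lemma~\ref{lem.recog} shows that then $\Lex\cE_0\to\Lex\cE$ is an equivalence.

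\begin{definition}
A {\em vector bundle} over a left flat $A$-coring $\cC$ is a comodule whose underlying module lies in $\proj A$. Vector bundles form an exact category $\vb\cC$. We say that $\cC$ is {\em Galois} if it is left flat and $\vb\cC$ generates $\cM^\cC$. The full sub-bicategory of $\fREM$ on Galois corings is denoted by $\Gal$.
\end{definition}

By Lemma~\ref{lem.recog}, $\cM^\cC=\Lex(\vb\cC)$ for a Galois coring.

A complex $X$ in $\Mod\cE$ is {\em negligible} if $aX$ is acyclic. For a conflation $c=(P'\to P\to P'')$, the complex $y(c)$, placed in degrees $-2,-1,0$, is a projective resolution of a torsion module $e_c$. Let $\cT$ be the smallest triangulated subcategory of $D(\Mod\cE)$ which contains all $y(c)$ and is closed under direct sums.

\begin{lemma}\label{lem.T}
Every negligible complex which is bounded below lies in $\cT$.
\end{lemma}
\begin{proof}
A torsion module is a quotient of a direct sum of modules $e_c$, and the kernel is torsion again. So it has a left resolution by such sums. This resolution is the homotopy colimit of its bounded subcomplexes of the form $\sigma^{\geq -n}$, hence lies in $\cT$. Consequently bounded negligible complexes lie in $\cT$. Finally, $X$ is the homotopy colimit of its truncations $\tau^{\leq n}X$.
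\end{proof}

\subsection{The versal cover}
By a {\em bimodule} from $\cE$ to $\cE'$ we mean a functor $K:\cE\to\Mod\cE'$. Its cocontinuous extension to $\Mod\cE$ is written $-\ot_\cE K$. The identity bimodule is $y$.

\begin{theorem}\label{thm.versal}
For every exact category $\cE$ there is a cover $U:\Lex\cE\to\cX$, with faithful right adjoint $R$, such that:
\begin{enumerate}
\item the objects $UP$, $P\in\cE$, are small projective and generate $\cX$;
\item for every algebra $A$ and every exact functor $F:\cE\to\proj A$, there is a functor $E:\cM_A\to\cX$ with $RE\simeq F_*$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\em Step 1: a complex of bimodules.} We build a bimodule model of the finite localisation away from $\cT$ (cf.\ \cite{Nee}). Call a complex $X$ of modules {\em local} if $\Hom^\bullet(y(c),X)$ is acyclic for all conflations $c$. There are no non-zero maps in $D(\Mod\cE)$ from $\cT$ to a local complex.

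A {\em cell} is a shift of a complex of bimodules $\cE(Q,-)\ot_ky(c)$, with $Q\in\cE$. For a complex of bimodules $K$,
$$\Hom^\bullet(\cE(Q,-)\ot_ky(c),K)=\Hom^\bullet(y(c),K(Q)).$$
Put $L_0=y$. Let $L_{n+1}$ be the cone of the sum of all chain maps from cells to $L_n$, and let $L=\bigcup_n L_n$. A chain map from a cell to $L$ lands in some $L_n$, so it is null-homotopic. Hence every $L(Q)$ is local.

For fixed $P$, the complex of left $\cE$-modules $L(-)(P)$ has a degreewise split filtration whose quotients are sums of representable modules tensored with complexes of vector spaces. So it is a K-projective complex of projective modules. It follows that the acyclic complex of left modules $\Hom^\bullet(y(c),L(-))$ is K-projective, hence contractible. Therefore $M\ot_\cE L$ is local for every module $M$. The cokernel of $M\to M\ot_\cE L$ is filtered by sums of shifts of the complexes $M(Q)\ot_ky(c)$, so it lies in $\cT$.

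Let $I$ be an injective resolution of $aM$. Then $yI$ is local, and the cone of $M\to yI$ lies in $\cT$ by Lemma~\ref{lem.T}. Thus $M\ot_\cE L$ and $yI$ are isomorphic under $M$ in the derived category. In particular,
\begin{equation}\label{eq.L}
H^n(M\ot_\cE L)=0\quad (n<0),\qquad H^0(M\ot_\cE L)=yaM .
\end{equation}

{\em Step 2: an exact endofunctor.} Put
$$\Phi M=M\ot_\cE\coker(L^{-1}\to L^0).$$
By \eqref{eq.L}, the non-positive part of $L$ is a resolution of this cokernel by left projective bimodules, and it remains a resolution after tensoring with any $M$. So $\Phi$ is exact, as well as cocontinuous. Moreover, $\Phi M$ contains $H^0(M\ot_\cE L)$. Hence the kernel of the natural map $\varphi_M:M\to\Phi M$ is the torsion submodule of $M$.

Let $\Phi^\infty M=\varinjlim\Phi^nM$, with transition maps $\Phi^n(\varphi_M)$. This functor is exact and cocontinuous. It vanishes on torsion modules, since for them $\varphi_M=0$. Therefore $\Psi=\Phi^\infty y:\Lex\cE\to\Mod\cE$ is exact and cocontinuous. By naturality, the map $M\to\Phi^nM$ equals $\varphi_{\Phi^{n-1}M}\circ\dots\circ\varphi_M$, so $a$ turns it into a monomorphism. We obtain an exact cocontinuous endofunctor $T=a\Psi$ of $\Lex\cE$ and a monomorphism $\eta:\mathrm{id}\to T$. Let $U$ and $R$ be given by Lemma~\ref{lem.free}.

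{\em Step 3: proof of (1).} For $(M,\mu)\in\cX$, the composite
$$
yM\longrightarrow\Psi M\longrightarrow ya\Psi M=yTM\xrightarrow{\ y\mu\ }yM
$$
is $y(\mu\eta_M)=\mathrm{id}$. So $yR$ is a direct summand of the cocontinuous functor $\Psi R$. Since $\Hom(UP,-)=(yR-)(P)$, each $UP$ is small projective. These objects generate because $R$ is faithful.

{\em Step 4: proof of (2).} The functor $F$ sends conflations to split sequences. Hence the bimodule $S(Q)=\Hom_A(F-,FQ)$ has local values, and every chain map from a cell to $S$ is null-homotopic. The map $y\to S$ defined by $F$ therefore extends, step by step, to a chain map $L\to S$, and so to $\coker(L^{-1}\to L^0)$.

Let $M=yF_*N$, where $N\in\cM_A$. Composition gives a map $M\ot_\cE S\to M$. We obtain $\rho:\Phi M\to M$, natural in $N$, with $\rho\varphi_M=\mathrm{id}$. The maps
$$\rho\circ\Phi\rho\circ\dots\circ\Phi^{n-1}\rho:\Phi^nM\to M$$
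are compatible with the transition maps, so they define a retraction of $M\to\Phi^\infty M$. Applying $a$, we get a natural retraction $\mu:TF_*N\to F_*N$ of $\eta$. Set $EN=(F_*N,\mu)$.
\end{proof}

We call $U$ the {\em versal cover} of $\cE$. Its target need not have a single small projective generator. This can be corrected for any given $F$.

\begin{proposition}\label{prop.unital}
For every exact functor $F:\cE\to\proj A$ there are an affine cover $V:\cX\to\cM_B$ and an algebra map $B\to A$ such that $\widehat F\simeq VU(-)\ot_BA$.
\end{proposition}
\begin{proof}
Let $J$ be a set of representatives of the objects of $\cE$. For $P\in J$ choose an isomorphism $FP\oplus C_P\simeq A^{n_P}$, with $n_P\geq1$. Consider the exact cocontinuous functors
\begin{align*}
R_1&:\cX\times\cM_k^J\to\cM_k^J, & (X,(Y_P)_P)&\mapsto(\Hom(UP,X)\oplus Y_P)_P,\\
R_2&:\cM_k\to\cM_k^J, & Y&\mapsto(Y^{n_P})_P .
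\end{align*}
Their left adjoints send $(Y_P)_P$ to $(\bigoplus_P Y_P\ot_kUP,(Y_P)_P)$ and to $\bigoplus_PY_P^{n_P}$, so they are covers of $\cM_k^J$. Form $\cY$ as in Lemma~\ref{lem.amalgam}. As $R_1$ is faithful, so is $q_2$. Hence $\cY=\cM_B$ for $B=\End(L_2k)$, and $q_2$ is the forgetful functor. The functor $VX=L_1(X,0)$ is a cover.

For $N\in\cM_A$, let $E'N\in\cY$ have components $(EN,(\Hom_A(C_P,N))_P)$ and $N$, glued by the isomorphisms $\Hom_A(FP\oplus C_P,N)\simeq N^{n_P}$. The functor $E':\cM_A\to\cM_B$ commutes with the forgetful functors, so it is the restriction of scalars along an algebra map $B\to A$. Its composite with the right adjoint of $VU$ is $RE\simeq F_*$. Now pass to left adjoints.
\end{proof}

\subsection{Tame functors}
Borrowing a term from \cite{Lur}, we call a functor $\cM^\cD\to\cM^\cC$ between comodule categories of Galois corings {\em tame} if it is cocontinuous and restricts to an exact functor $\vb\cD\to\vb\cC$. Push-outs are tame, since conflations of vector bundles split over the base ring. Up to a change of cover the converse holds.

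\begin{theorem}\label{thm.tannaka}
Let $F_j:\cM^\cD\to\cM^{\cC_j}$, $1\leq j\leq m$, be tame functors. There are a Galois coring $\cD'$ and a push-out $w:\cM^{\cD'}\to\cM^\cD$ such that $w$ is an equivalence, $w$ identifies $\vb\cD'$ with $\vb\cD$, and all $F_jw$ are push-outs.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop.unital} to $\cE=\vb\cD$ and the functor
$$(U_\cD,U_{\cC_1}F_1,\dots,U_{\cC_m}F_m),$$
which takes values in modules over the product of the base rings. We get an affine cover $U'=VU$ of $\cM^\cD$ from which $U_\cD$ and all $U_{\cC_j}F_j$ are obtained by extension of scalars. Let $\cD'$ be its coring and $w:\cM^{\cD'}\to\cM^\cD$ the resulting equivalence. By Lemma~\ref{lem.dict}(2), $w$ and the $F_jw$ are push-outs. In particular $w$ preserves vector bundles. Its inverse does so too, since $U'$ sends $\vb\cD$ to small projective modules.
\end{proof}

\begin{corollary}\label{cor.reflect}
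For every exact category $\cE$ there is a Galois coring $\cC_\cE$ with $\cM^{\cC_\cE}\simeq\Lex\cE$ and $\cE\subset\vb\cC_\cE$, which has the following property. For every Galois coring $\cC$ and every exact functor $F:\cE\to\vb\cC$, the functor $\widehat F:\cM^{\cC_\cE}\to\cM^\cC$ is tame.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm.versal}(1), $\cX$ is the category of unitary modules over the ring $\bigoplus_{P,Q\in J}\Hom(UP,UQ)$, which has orthogonal idempotents $1_P$. Let $A_0$ be obtained from this ring by adjoining a unit. The full inclusion $\cX\to\cM_{A_0}$ is a cover, with right adjoint $N\mapsto\bigoplus_PN1_P$. It preserves and reflects small projective objects.

Let $\cC_\cE$ be the coring of $\Lex\cE\to\cX\to\cM_{A_0}$. Its vector bundles are the objects $X$ for which $UX$ is small projective. They include $\cE$, and $U$ splits their conflations. Proposition~\ref{prop.unital}, applied to $U_\cC F$, now shows that $\widehat F$ is tame.
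\end{proof}

\begin{example}\label{ex.coherent}
A locally coherent Grothendieck category is $\Lex\cE$ for the abelian category $\cE$ of its finitely presented objects. So it is the category of comodules of a Galois coring. This applies to quasi-coherent sheaves on any noetherian $k$-scheme, and to the non-commutative projective scheme \cite{AZ} of any right noetherian graded algebra.
\end{example}

\section{The localised bicategory of corings}\label{sec.main}

Let $W$ be the class of 1-cells of $\Gal$ which are equivalences of comodule categories. Let $\Ex$ be the 2-category of exact categories, exact functors and natural transformations. We also write $W$ for the class of exact functors $w$ such that $\widehat w$ is an equivalence. It contains the inclusions of resolving subcategories.

\subsection{The bicategory of kernels}
Small $k$-linear categories, derived categories of bimodules and derived tensor products form a bicategory \cite{Kel}. A complex of bimodules from $\cE$ to $\cE'$ is {\em semi-free} if it is the union of subcomplexes $0=K_0\subset K_1\subset\cdots$ whose successive quotients are direct sums of shifts of bimodules $\cE(Q,-)\ot_kyQ'$. Every complex has a functorial semi-free resolution, and semi-free complexes compute derived tensor products.

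\begin{definition}
A {\em kernel} from $\cE$ to $\cE'$ is a complex of bimodules $K$ such that:
\begin{enumerate}
\item[(K1)] $H^n(aK(P))=0$ for all $n>0$ and $P\in\cE$;
\item[(K2)] $y(c)\ot_\cE K$ is negligible for every conflation $c$ of $\cE$.
\end{enumerate}
A chain map $K\to K'$ is a {\em local equivalence} if all $aK(P)\to aK'(P)$ are quasi-isomorphisms. The category $\Ker(\cE,\cE')$ is obtained from kernels and chain maps by inverting the local equivalences.
\end{definition}

A complex which is locally equivalent to a kernel is a kernel. By the usual calculus of roofs, $\Ker(\cE,\cE')$ is therefore a full subcategory of the Verdier quotient of the derived category of bimodules by the complexes with negligible values. Part (1) of the next lemma shows that a kernel defines a right t-exact functor $D(\Lex\cE)\to D(\Lex\cE')$.

\begin{lemma}\label{lem.kernel}
\begin{enumerate}
\item Let $K$ be a kernel. If $X$ has cohomology in degrees $\leq n$, then so has $a(X\lot_\cE K)$. If $X$ is negligible, then so is $X\lot_\cE K$.
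\item Under the derived tensor product, the categories $\Ker(\cE,\cE')$ form a bicategory $\Ker$.
\item The assignment $F\mapsto yF$ is a pseudofunctor $\Lambda:\Ex\to\Ker$ which sends $W$ to equivalences.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For the first claim, resolve $X$ by sums of representable modules in degrees $\leq n$ and use (K1). By (K2), the functor $a(-\lot_\cE K)$ vanishes on $\cT$. If $X$ is negligible, then $\tau^{>n}X\in\cT$ by Lemma~\ref{lem.T}. So $a(X\lot_\cE K)$ has cohomology in degrees $\leq n$ for every $n$, and is acyclic.

(2) By (1), a derived tensor product of kernels is a kernel, and this product respects local equivalences in the first variable. It does so in the second variable because negligible complexes are closed under direct sums and cones.

(3) Clearly $yF\lot yF'\simeq y(F'F)$, coherently. Let $w:\cE_0\to\cE$ be in $W$, and identify $\Lex\cE_0$ with $\Lex\cE$. The bimodule $K(P)=\cE(w-,P)$ is a kernel from $\cE$ to $\cE_0$, since $aK(P)=P$. Its restriction to $\cE_0$ is the identity bimodule. The functor $a$ turns a resolution of $K(P)$ by sums of representable modules into a resolution of $P$. Hence the evaluation $K\lot_{\cE_0}yw\to y$ is a local equivalence, and $K$ is inverse to $\Lambda(w)$.
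\end{proof}

\begin{definition}
Let $\cD$ and $\cC$ be Galois corings, the latter over $A$. A complex of $\cC$-comodules is {\em of finite type} if, as a complex of $A$-modules, it is quasi-isomorphic to a complex $\cdots\to E^{-1}\to E^0\to0$ with terms in $\proj A$. We denote by $\fKer(\cD,\cC)$ the full subcategory of $\Ker(\vb\cD,\vb\cC)$ on the {\em kernels of finite type}, that is, those for which all $aK(P)$ are of finite type.
\end{definition}

\begin{lemma}\label{lem.finite}
Let $F:\cM^{\cC}\to\cM^{\cC'}$ be a push-out between Galois corings, and $K$ a kernel from $\vb\cD$ to $\vb\cC$. If $K$ is of finite type, then so is $\Lambda(F)\circ K$. The converse holds if $F\in W$.
\end{lemma}
\begin{proof}
Take $K$ semi-free and put $X=aK(P)$. The value of $\Lambda(F)\circ K$ at $P$ is then $FX$, and $U_\cC X$ is K-projective. If $X$ is of finite type, $U_\cC X$ is homotopy equivalent to a non-positive complex in $\proj A$. This property is preserved by $-\ot_A\Sigma$.

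Let $F\in W$, identify the two comodule categories, and suppose that $X$ is of finite type with respect to $\cC'$. We construct a quasi-isomorphism $E\to X$, where $E$ is a non-positive complex in $\vb\cC\subset\vb\cC'$. Assume that $E$ has been constructed in degrees $>-n$, so that the cone has cohomology in degrees $\leq-n$. Over the base ring of $\cC'$ the cone is quasi-isomorphic to a bounded above complex of finitely generated projective modules, so its top cohomology $H^{-n}$ is finitely generated. Since $\vb\cC$ generates, there is a map from some $E^{-n}\in\vb\cC$ to the cocycles of the cone which is onto $H^{-n}$. This gives the next term.
\end{proof}

\subsection{Reduction to exact categories}

\begin{proposition}\label{prop.reduce}
The 2-functor $\vb:\Gal\to\Ex$ induces a biequivalence $\Gal[W^{-1}]\simeq\Ex[W^{-1}]$.
\end{proposition}
\begin{proof}
Let $\Tame$ be the 2-category of Galois corings, tame functors and natural transformations, and let $W$ again denote its 1-cells which are equivalences of categories. By Theorem~\ref{thm.tannaka} and Lemma~\ref{lem.pronk}, $\Tame\simeq\Gal[W_0^{-1}]$, where $W_0\subset W$ consists of the push-outs which are equivalences in $\Tame$. A tame equivalence of categories $F$ is isomorphic to $(Fw)w^{-1}$, where $w\in W_0$ and $Fw$ is a push-out in $W$. Hence $\Gal[W^{-1}]\simeq\Tame[W^{-1}]$.

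The 2-functor $\vb:\Tame\to\Ex$ is an equivalence on hom-categories. By Corollary~\ref{cor.reflect} it has a left biadjoint $\cE\mapsto\cC_\cE$, whose unit $\cE\to\vb\cC_\cE$ lies in $W$. The biadjoint preserves $W$ by the two-out-of-three property, and the counit is an equivalence. So the two pseudofunctors become mutually inverse after localisation.
\end{proof}

We write $\sL$ for this common localisation. Lemma~\ref{lem.kernel} gives a pseudofunctor $\Lambda:\sL\to\Ker$. By Lemma~\ref{lem.finite} it maps $\sL(\cD,\cC)$ into $\fKer(\cD,\cC)$.

\subsection{Realisation of complexes}
The next construction explains how complexes enter $\sL$. Let $\cC$ be a Galois $A$-coring and $\kappa$ an infinite cardinal. Let $\cN=\cN_\kappa(\cC)$ be the category of complexes $X$ of $\cC$-comodules, possibly unbounded, such that:
\begin{itemize}
\item each $X^n$ is a projective $A$-module with at most $\kappa$ generators;
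\item $U_\cC X$ is homotopy equivalent to a non-positive complex in $\proj A$.
\end{itemize}
It is closed under extensions and direct summands in the abelian category of complexes, so it is an exact category. Let $\iota:\cN^0\to\cN$ be the inclusion of the complexes for which $U_\cC X$ is homotopy equivalent to an object of $\proj A$ placed in degree $0$. The functor $H^0:\cN^0\to\vb\cC$ is exact.

Finally, let $\cQ$ be the category whose objects are the quasi-isomorphisms in $\cN$, with commutative squares as morphisms and componentwise conflations. Let $\cQ^0\subset\cQ$ consist of the quasi-isomorphisms in $\cN^0$.

\begin{lemma}\label{lem.resolving}
The subcategories $\cN^0\subset\cN$ and $\cQ^0\subset\cQ$ are resolving.
\end{lemma}
\begin{proof}
Objects of $\cN$ are K-projective over $A$. So $X\in\cN$ lies in $\cN^0$ exactly when its cohomology is a vector bundle in degree $0$. The closure properties now follow from the long exact sequence of cohomology and from the vanishing of $H^1$ on $\cN$.

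Let $X\in\cN$. The comodule $H^0X$ is finitely generated, so there are $Q\in\vb\cC$ and a chain map $q:Q\to X$ which is onto $H^0X$. Let $\Gamma X=\mathrm{cone}(\mathrm{id}_X)[-1]$. This complex is contractible and maps onto $X$, naturally in $X$. Then $Q\oplus\Gamma X\in\cN^0$, and the kernel of the epimorphism $Q\oplus\Gamma X\to X$ is isomorphic to $\mathrm{cone}(q)[-1]$. Let $U_\cC X$ be homotopy equivalent to the non-positive complex $E$ in $\proj A$. Then the kernel is homotopy equivalent over $A$ to
$$
\cdots\to E^{-2}\to Q\oplus E^{-1}\to E^0 ,
$$
with $E^0$ in degree $1$. The last map is surjective, hence split. So the kernel lies in $\cN$.

For a quasi-isomorphism $u:X\to X'$, use $q$ for $X$ and $uq$ for $X'$. The induced map of kernels is a quasi-isomorphism. Thus $u$ receives a deflation from the object $Q\oplus\Gamma X\to Q\oplus\Gamma X'$ of $\cQ^0$.
\end{proof}

Hence $\iota$ is an equivalence in $\sL$, and we can define the {\em realisation} 1-cell
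$$
r=H^0\circ\iota^{-1}:\ \cN_\kappa(\cC)\longrightarrow\vb\cC\qquad\text{in }\sL .
$$
A push-out, applied termwise, preserves $\cN_\kappa$, $\cN_\kappa^0$ and their conflations. It commutes with $H^0$ on $\cN^0_\kappa$. All this is checked on the underlying complexes of modules. Thus $\cN_\kappa(\cC)$ and $\cN^0_\kappa(\cC)$ are 2-functors of the pair $(\kappa,\cC)$, where $\cC\in\Gal$, and $\iota$ and $H^0$ are pseudonatural. A pseudonatural transformation whose components are equivalences has a pseudonatural inverse. Therefore $r$ is pseudonatural in $(\kappa,\cC)$, and there is an invertible modification $r\iota\simeq H^0$.

\begin{lemma}\label{lem.real}
Let $G,G':\cE\to\cN$ be exact functors.
\begin{enumerate}
\item If all components of $\alpha:G\Rightarrow G'$ are quasi-isomorphisms, then $r\alpha$ is invertible in $\sL$.
\item The kernel $\Lambda(rG)$ is isomorphic to $P\mapsto y(GP)$, where $y$ is applied termwise to the complex of comodules $GP$. The isomorphism is natural in $G$ and compatible with enlarging $\kappa$.
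\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $s,t:\cQ\to\cN$ be the source and target functors, and $\theta:s\Rightarrow t$ the tautological transformation. The restriction of $r\theta$ to $\cQ^0$ is isomorphic to $H^0\theta$, which is invertible. By Lemma~\ref{lem.resolving}, $\cQ^0\to\cQ$ is an equivalence in $\sL$. So $r\theta$ is invertible. Now $\alpha$ is obtained by composing $\theta$ with an exact functor $\cE\to\cQ$.

(2) The assignment $\Theta(X)=yX$ is a kernel from $\cN$ to $\vb\cC$, since the total complex of a short exact sequence of complexes is acyclic. On $\cN^0$ the natural quasi-isomorphisms $X\leftarrow\tau^{\leq0}X\to H^0X$ give
$$\Theta\circ\Lambda(\iota)\simeq\Lambda(H^0)\simeq\Lambda(r)\circ\Lambda(\iota).$$
As $\Lambda(\iota)$ is an equivalence, this comes from a unique isomorphism $\Theta\simeq\Lambda(r)$. By uniqueness it is compatible with enlarging $\kappa$. It remains to note that $\Theta\circ\Lambda(G)$ is the kernel $P\mapsto\Theta(GP)$.
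\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm.main}
Let $k$ be a field. For all Galois corings $\cD$ and $\cC$, the functor
$$
\Lambda:\Gal[W^{-1}](\cD,\cC)\longrightarrow\fKer(\cD,\cC)
$$
is an equivalence of categories. Thus Galois corings and kernels of finite type form a bicategory $\fKer$, and $\fKer$ is the localisation of $\Gal$ at the admissible changes of cover.
\end{theorem}
\begin{proof}
Fix a Galois $B$-coring $\cD$ and put $\cE=\vb\cD$. We construct an inverse of $\Lambda$ which is pseudonatural in $\cC$.

{\em Step 1: a kernel gives an exact functor.} For $P\in\cE$, let
$$
\Omega P=(P\ot_B\cD\to P\ot_B\cD\ot_B\cD\to\cdots)
$$
be the cobar resolution of $P$ in $\cM^\cD$. The terms of $\Omega P$ depend only on the $B$-module $P$. So $\Omega$ sends conflations to degreewise split exact sequences. For a semi-free kernel of finite type $K$ from $\cE$ to $\vb\cC$, define a complex of $\cC$-comodules by
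$$
K^\sharp(P)=a\bigl(y(\Omega P)\ot_\cE K\bigr).
$$
The functor $K^\sharp$ also sends conflations to degreewise split exact sequences. The cone of $yP\to y(\Omega P)$ is negligible. By Lemma~\ref{lem.kernel}(1), the natural map
\begin{equation}\label{eq.sharp}
aK(P)\longrightarrow K^\sharp(P)
\end{equation}
is therefore a quasi-isomorphism.

The filtration of $K$ induces a degreewise split filtration of $K^\sharp(P)$. Its quotients are sums of complexes $Y\ot_kQ'$, where $Y$ is a complex of vector spaces and $Q'\in\vb\cC$. So $U_\cC K^\sharp(P)$ is a K-projective complex of projective modules. It is of finite type by \eqref{eq.sharp}. Hence $K^\sharp$ is an exact functor $\cE\to\cN_\kappa(\cC)$ for all large $\kappa$.

{\em Step 2: definition of the inverse.} Put $\Xi(K)=rK^\sharp\in\sL(\cD,\cC)$. Since $r$ is pseudonatural in $\kappa$, this defines a functor on the category of semi-free kernels of finite type and chain maps. By \eqref{eq.sharp} and Lemma~\ref{lem.real}(1), it inverts local equivalences. As semi-free resolutions are functorial, we obtain a functor
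$$\Xi:\fKer(\cD,\cC)\to\sL(\cD,\cC).$$

Let $F:\cM^\cC\to\cM^{\cC'}$ be a push-out. Composition with $\Lambda(F)$ sends $K$ to the semi-free kernel $K\ot_{\vb\cC}yF$. The cocontinuous functors $Fa$ and $a(-\ot_{\vb\cC}yF)$ agree on representable modules, so they are canonically isomorphic. This gives isomorphisms
$$(K\ot_{\vb\cC}yF)^\sharp\simeq FK^\sharp ,$$
which are natural in $K$ and $F$ and compatible with composition of push-outs. Together with the pseudonaturality of $r$, they make $\Xi:\fKer(\cD,-)\to\sL(\cD,-)$ a pseudonatural transformation of pseudofunctors on $\Gal$.

{\em Step 3: $\Lambda\Xi\simeq\mathrm{id}$.} By Lemma~\ref{lem.real}(2), $\Lambda\Xi(K)$ is naturally isomorphic to $P\mapsto y(K^\sharp P)$. By \eqref{eq.sharp}, this kernel receives a natural local equivalence from $K$.

{\em Step 4: $\Xi\Lambda\simeq\mathrm{id}$.} The composite $\Xi\Lambda$ is a pseudonatural endomorphism of the restriction of $\sL(\cD,-)$ to $\Gal$. By the universal property of $\sL=\Gal[W^{-1}]$, it is isomorphic to the restriction of a pseudonatural endomorphism of $\sL(\cD,-)$. By the bicategorical Yoneda lemma, it is therefore isomorphic to composition with the 1-cell $\Xi\Lambda(\mathrm{id}_\cD)$.

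To compute this 1-cell, let $K$ be a semi-free resolution of the identity bimodule of $\cE$. By \eqref{eq.sharp}, $K^\sharp$ takes values in $\cN^0$, and $H^0K^\sharp\simeq\mathrm{id}_\cE$. Hence
$$\Xi\Lambda(\mathrm{id}_\cD)\simeq rK^\sharp\simeq H^0K^\sharp\simeq\mathrm{id}_\cD .$$

So $\Lambda$ is an equivalence on hom-categories. Since $\Lambda$ is a pseudofunctor, kernels of finite type are closed under composition, and $\Lambda:\Gal[W^{-1}]\to\fKer$ is a biequivalence.
\end{proof}

\begin{corollary}\label{cor.affine}
Regard algebras $B$ and $A$ as trivial corings. Then $\Gal[W^{-1}](B,A)$ is equivalent to the full subcategory of the derived category of $(B,A)$-bimodules on the complexes of finite type over $A$. Composition is the derived tensor product. In particular, the endomorphisms of the point $k$ are the graded vector spaces $\bigoplus_{n\geq0}V_n[n]$ with all $V_n$ finite dimensional.
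\end{corollary}
\begin{proof}
All conflations in $\proj B$ and $\proj A$ split. So (K2) is automatic, and local equivalences are quasi-isomorphisms.
\end{proof}

In \eqref{eq.zigzag}, the kernel of $w^{-1}f$ is the $(k,B)$-bimodule $k$, and that of $g$ is the $(B,k)$-bimodule $k$. The composite is $k\lot_Bk$, as announced. Hence a 1-cell of $\Gal[W^{-1}]$ is not determined by the functor which it induces on comodules.

\begin{corollary}\label{cor.normal}
Every 1-cell of $\Gal[W^{-1}]$ is isomorphic to $F_2w_2^{-1}F_1w_1^{-1}$, where $F_1,F_2$ are push-outs and $w_1,w_2\in W$. The class $W$ admits neither a left nor a right calculus of fractions.
\end{corollary}
\begin{proof}
Every 1-cell has the form $H^0\iota^{-1}K^\sharp$. By Corollary~\ref{cor.reflect} we may regard $H^0$, $\iota$ and $K^\sharp$ as tame functors. Apply Theorem~\ref{thm.tannaka} once to $K^\sharp$ and once to the pair $\iota,H^0$.

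If $\cD$ is Galois and $\cM^\cD\simeq\cM_k$, then $\vb\cD$ contains the simple object, since it is non-zero and closed under direct summands. Hence an endomorphism of the point of the form $w_2^{-1}Fw_1^{-1}$ is concentrated in degree $0$. So $k[1]$ is not a fraction.
\end{proof}

\section{The spaces of Kontsevich and Rosenberg}\label{sec.KR}

We recall the definitions of \cite[Section~2]{KR}, with left and right interchanged. A {\em space cover} is a left faithfully flat $B$-coring $\cC$ together with a grouplike element which generates $\cC$ as a bimodule. The comodule $\mathcal O=B$ is its {\em structure sheaf}. Morphisms of space covers are coring morphisms which preserve the grouplike elements, taken in the opposite direction. A {\em refinement} is a base ring extension along a left faithfully flat algebra map.

The category $\mathrm{Spaces}_k$ is obtained by identifying certain morphisms, which have isomorphic push-outs \cite[2.2.2]{KR}, and then inverting the refinements. So every map of spaces has an inverse image functor, defined up to isomorphism, which preserves $\mathcal O$. A finite affine open cover of a separated quasi-compact scheme gives a space cover.

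It is proposed in \cite[2.2]{KR}, as a heuristic principle, that a space should be thought of as its category of sheaves together with $\mathcal O$. For objects this is correct.

\begin{corollary}\label{cor.KR}
Two space covers are isomorphic in $\mathrm{Spaces}_k$ if and only if there is a $k$-linear equivalence between their categories of comodules which preserves $\mathcal O$. Every such equivalence is induced by a common refinement.
\end{corollary}
\begin{proof}
The inverse image functor of an isomorphism is such an equivalence. The converse is Theorem~\ref{thm.morita}.
\end{proof}

It is also stated in \cite[2.2.3]{KR}, without proof, that separated quasi-compact schemes form a full subcategory of $\mathrm{Spaces}_k$. Versal covers show that, with the definitions given there, this needs to be corrected.

\begin{theorem}\label{thm.exotic}
There is a map $\Spec k\to\mathbb P^1_k$ in $\mathrm{Spaces}_k$ whose inverse image functor annihilates $\mathcal O(1)$. It is not induced by a morphism of schemes.
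\end{theorem}
\begin{proof}
Let $\cE$ consist of the vector bundles $P$ on $\mathbb P^1$ with $\Hom(\mathcal O(2),P)=0$. These are the finite sums of line bundles $\mathcal O(n)$ with $n\leq1$. By Lemma~\ref{lem.recog}, $\Lex\cE$ is the category of quasi-coherent sheaves. Let $U:\Lex\cE\to\cX$ be the versal cover.

We claim that every sheaf $M=RX$ is generated by its global sections. Since $U$ and $R$ are exact and $U\mathcal O(1)$ is projective,
$$H^1(M(-1))=\Ext^1(U\mathcal O(1),X)=0 .$$
As $H^1$ is right exact, $H^1(M(n-1))=0$ for all $n\geq0$. The exact sequences
$$0\to M(n-1)\to M(n)^2\to M(n+1)\to0$$
then show that $H^0(M)$ generates $\bigoplus_{n\geq0}H^0(M(n))$ over the homogeneous coordinate ring. This proves the claim.

Since $R$ is faithful, it follows that $U\mathcal O$ is a small projective generator. So $\cX=\cM_B$ with $U\mathcal O=B$, and $U$ is an affine cover whose coring $\cC=URB$ is left faithfully flat. The coaction on $U\mathcal O$ gives a grouplike element $g$. The map $B\ot_kB\to\cC$, $b\ot b'\mapsto bgb'$, is the image under $U$ of the evaluation $H^0(RB)\ot_k\mathcal O\to RB$, so it is surjective. Thus $\cC$ is a space cover. By Corollary~\ref{cor.KR} it is isomorphic to $\mathbb P^1$ in $\mathrm{Spaces}_k$, compatibly with the identification of their categories of sheaves.

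The functor $F:\cE\to\proj k$, $FP=\Hom(P,\mathcal O)^*$, is exact, because $\Ext^1(\mathcal O(n),\mathcal O)=0$ for $n\leq1$. Let $E:\cM_k\to\cM_B$ be given by Theorem~\ref{thm.versal}(2). As $F\mathcal O=k$, the functor $E$ commutes with the forgetful functors. So it is the restriction along an algebra map $\alpha:B\to k$, and $\widehat F\simeq U(-)\ot_Bk$. The maps $\alpha$ and $\alpha\circ\varepsilon_\cC$ form a morphism of space covers from $\Spec k$ to $\cC$, with inverse image functor $\widehat F$. Finally, $F\mathcal O(1)=0$, whereas the fibre of $\mathcal O(1)$ at a rational point is one dimensional.
\end{proof}

\begin{remark}
The description of maps by fractions in \cite{KR} is based on the assertion that refinements are stable under pull-back \cite[2.1.3]{KR}. Faithful flatness is not stable under non-commutative base change. For example, $k\times k\to M_2(k)$ is faithfully flat, but its pushout along a projection $k\times k\to k$ is the zero ring. Corollary~\ref{cor.normal} shows that the calculus of fractions also fails for module-morphisms of Galois corings, and Theorem~\ref{thm.main} identifies the additional maps which result.
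\end{remark}

\end{document}
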